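\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Rational interpolation and symmetric powers of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
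\begin{abstract}
We study the birational types of the symmetric powers of a smooth cubic hypersurface $X$. If $X$ is any complex cubic threefold, or a cubic fourfold containing a plane, we prove that $\Sym^{2k}X$ is birational to $\Sym^{2k-1}X\times\PP^{\dim X}$ for every $k\geq1$. The case $k=1$ is the construction behind the Galkin--Shinder relation. We deduce that over every extension field the Chow group of zero-cycles of $X$ is generated by points of odd degree, and we compute the monodromy of the family of rational curves which replaces the secant lines.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two general points of a smooth cubic hypersurface $X\subset\PP^{n+1}$ span a line which meets $X$ once more. This gives a birational equivalence
\begin{equation}\label{eq:two}
\Sym^2X\sim X\times\PP^n,
\end{equation}
which breaks down along the lines contained in $X$. It is one of the main links between the Fano scheme of lines $F(X)$ and the rationality problem for $X$. Galkin and Shinder \cite{gs} derive from it their relation between $X$ and $F(X)$ in the Grothendieck ring. Voisin \cite{voisin} uses it to prove that a complex cubic threefold has a decomposition of the diagonal exactly when the minimal curve class of its intermediate Jacobian is algebraic. The very general cubic threefold has no such decomposition \cite{egfs}. On the other hand, some smooth cubic threefolds are stably rational \cite{tz}, although none is rational \cite{cg}.

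Rational equivalence of zero-cycles involves all the symmetric powers, so it is natural to ask how far \eqref{eq:two} extends: can $m$ points of $X$ be traded birationally for $m-1$ points and free parameters? The earlier results known to us concern surfaces or isolated values of $m$. For a cubic surface, Galkin and Popov \cite{gp} show that $\Sym^4X\times X$ and $\Sym^3X\times X$ are stably birational. Using rational normal curves, Ma \cite[Proposition 6.2]{ma} shows that $\Sym^7X$ and $\Sym^5X$ are stably birational for a cubic threefold, and that $\Sym^8X$ and $\Sym^7X$ are so for a cubic fourfold.

Our main result (see Theorem \ref{thm:main}) settles every even $m$ for the following cubics.

\begin{thmA}
Let $X\subset\PP^{n+1}$, $n\geq2$, be a smooth cubic over a field $K$ of characteristic zero, containing a linear space of dimension $n-2$ defined over $K$. Then for every $k\geq1$ there is a birational equivalence over $K$
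\[\Sym^{2k}X\sim\Sym^{2k-1}X\times\PP^n.\]
This applies to every smooth complex cubic threefold, to every smooth cubic fourfold containing a plane, and to every smooth cubic surface with a rational point.
\end{thmA}

For the very general cubic threefold, none of the varieties in this statement is stably rational (see Corollary \ref{cor:threefold}). The construction respects rational equivalence, which leads to the following (see Proposition \ref{prop:cycles}).

\begin{thmB}
Let $X$ be as in Theorem A, let $L/K$ be any field extension and let $o\in X(L)$. If $z$ is an effective zero-cycle of positive even degree on $X_L$, then $z-o$ is rationally equivalent to an effective cycle. In particular, $\CH_0(X_L)$ is generated by closed points of odd degree.
\end{thmB}

For surfaces, Colliot-Th\'el\`ene \cite{ct} has proved that points of degrees one and three already generate, so the new cases of the last assertion are $n=3,4$.

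To prove Theorem A we fix a smooth quadric $Q\subset X$ of dimension $n-2$, residual to the given linear space. In place of lines we use a family of rational curves of degree $2k-1$ in $\PP^{n+1}$ which meet $Q$ in $2k-2$ points. A general such curve meets $X$ in $4k-1$ further points. Any $2k$ of these determine the curve, while the curves through the remaining $2k-1$ form a rational variety of dimension $n$. Gounelas and Kouvidakis \cite{gk} prove that the six lines through a point of a general cubic threefold have full monodromy, and we obtain an analogue for this family (see Proposition \ref{prop:monodromy}).

\begin{thmC}
Over $\CC$, the monodromy group of these $4k-1$ points is $S_{4k-1}$.
\end{thmC}

The interpolation property of these curves comes from a known property of quadrics. In numerical analysis it is the uniqueness of Thiele-type vector continued fractions, due to Graves-Morris \cite{gm}. In Gromov--Witten theory it is the genus zero Tevelev degree of a quadric, computed by Buch and Pandharipande \cite{bp}. We prove the form we need in Section \ref{sec:interpolation}. The new point is that a cubic as in Theorem A can be placed birationally in the product of a line and a quadric so that the residual cycle is shorter than the one interpolated.

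Theorem A answers only half of the question above. We do not know whether $\Sym^{2k+1}X$ and $\Sym^{2k}X$ are always stably birational for $k\geq1$, even when $X$ is a cubic threefold and $k=1$. In particular, we do not decide whether a cubic threefold with a decomposition of the diagonal must be retract rational.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is as in Theorem A and $\Lambda\subset X$ is the given linear space. Projection from $\Lambda$ is a morphism $\mathrm{Bl}_\Lambda X\to\PP^2$. Its fibres are the quadrics residual to $\Lambda$ in the sections of $X$ by the linear spaces $\Pi\cong\PP^{n-1}$ containing $\Lambda$. By generic smoothness we may fix $\Pi$ over $K$ whose residual quadric $Q$ is smooth of dimension $n-2$. If $n=2$, we also require that the line $\Pi$ is not tangent to $X$ at the point $\Lambda$. Then in all cases no geometric component of $Q$ lies in $\Lambda$.

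Write $\Pi=\PP(V)$, the space of lines in an $n$-dimensional vector space $V$. Choose coordinates $[y:t:s]$ on $\PP^{n+1}$, with $y\in V$ and $\Pi=\{t=s=0\}$. The open subset $U=X\cap\{s=1\}\subset\A^1\times V$ has equation
\begin{equation}\label{eq:f}
f(t,y)=l(y)\varphi(y)+f_2(t,y)+f_1(t,y)+f_0(t)=0.
\end{equation}
Here $l$ is a linear form defining $\Lambda$ in $\Pi$, and $\varphi$ is a nondegenerate quadratic form defining $Q$. Each $f_i$ is homogeneous of degree $i$ in $y$ and has degree at most $3-i$ in $t$.

We compactify $V$ by the smooth $n$-dimensional quadric
\[G=\{[P:q:R]\in\PP(V\oplus K^2):\varphi(P)=qR\}.\]
Its open subset $\{q\neq0\}$ is identified with $V$ by $y=P/q$, so $G$ is rational over $K$. The complement is the cone over $Q$ with vertex $e=[0:0:1]$. From now on we also regard $U$ as a locally closed subvariety of $\A^1\times G$. Multiplying \eqref{eq:f} by $q^2$ and using $\varphi(P)=qR$, we see that $U$ is cut out in $\{q\neq0\}$ by
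\begin{equation}\label{eq:Phi}
\Phi(t,P,q,R)=l(P)R+f_2(t,P)+qf_1(t,P)+q^2f_0(t).
\end{equation}

\begin{lemma}\label{lem:boundary}
The locus $\Sigma=\{\Phi=q=0\}$ has codimension at least two in $\A^1\times G$.
\end{lemma}
\begin{proof}
On $\{q=0\}$ the only equation is $\varphi(P)=0$, the coordinate $R$ is free, and $\Phi=l(P)R+f_2(t,P)$. As $l$ vanishes on no geometric component of $Q$, the form $\Phi$ vanishes on no geometric component of $\{q=0\}$.
\end{proof}

We will use the following standard fact twice.

\begin{lemma}\label{lem:constant}
Let $B$ be a smooth stably rational variety over $K$ and let $Z\subset B\times X$ be a closed subscheme which is finite \'etale over $B$. There is a class $c\in\CH_0(X)$ such that $[Z_b]=c_L$ in $\CH_0(X_L)$ for every extension $L/K$ and every $b\in B(L)$.
\end{lemma}
\begin{proof}
Let $\overline B$ be a smooth compactification of $B$ and let $\Gamma\subset\overline B\times X$ be the closure of $Z$. Then $\Gamma_*[b]=[Z_b]$. Since $\CH_0$ is a stable birational invariant of smooth proper varieties (see \cite[Example 16.1.11]{fulton}), the degree map $\CH_0(\overline B_L)\to\mathbb Z$ is an isomorphism. So we may take for $c$ the image under $\Gamma_*$ of any $K$-point of $\overline B$.
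\end{proof}

\section{Interpolation on a Quadric}\label{sec:interpolation}

Fix $k\geq1$. Let $\gamma:\PP^1\to G$ be a morphism of degree $2k$ and put $\cL=\gamma^*\OO_G(-1)\cong\OO(-2k)$. This is an isotropic subbundle of $(V\oplus K^2)\otimes\OO$ for the form $\psi=\varphi(P)-qR$, and
\[\gamma^*T_G=\mathcal{H}om(\cL,\cL^\perp/\cL).\]
We call $\gamma$ \emph{balanced} if $\cL^\perp/\cL$ is trivial, or equivalently if $\gamma^*T_G\cong\OO(2k)^{\oplus n}$. This is an open condition.

Let $M$ be the scheme of balanced morphisms of degree $2k$ with $\gamma(\infty)=e$. A point of $M$ is represented by a unique triple of polynomials $(P,q,R)$ in $t$ such that $R$ is monic of degree $2k$. The condition at $\infty$ and the identity $\varphi(P)=qR$ give
\begin{equation}\label{eq:leading}
P=vt^{2k-1}+\cdots,\qquad q=\varphi(v)t^{2k-2}+\cdots
\end{equation}
for some $v\in V$, where the dots denote terms of lower degree. In the coordinates $1/t$ on $\PP^1$ and $P/R$ on $G$, the vector $v$ is the derivative of $\gamma$ at $\infty$.

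\begin{lemma}\label{lem:jets}
The scheme $M$ is non-empty and smooth of dimension $2kn$. Over $\overline K$, let $D\subset\PP^1$ be a finite subscheme of length at most $2k+1$ containing $\infty$. Then restriction to $D$ is a smooth morphism from $M$ to the variety of maps $D\to G$ sending $\infty$ to $e$. In particular
\[\ev:M\times\A^1\to\A^1\times G,\qquad(\gamma,t)\mapsto(t,\gamma(t))\]
is smooth.
\end{lemma}
\begin{proof}
Choose $w\in V$ with $\varphi(w)\neq0$ and consider
\[\gamma(t)=[wt^k:1:\varphi(w)t^{2k}].\]
It has degree $2k$ and sends $\infty$ to $e$. The bundle $\cL^\perp/\cL$ is the orthogonal sum of the trivial bundle with fibre $w^\perp\subset V$ and of a line bundle. The latter carries a nondegenerate quadratic form, so it is trivial too. Hence $\gamma\in M$.

For any $\gamma\in M$ and any $D$ as in the statement we have $H^1(\gamma^*T_G(-D))=0$. Taking $D=\infty$ shows, by \cite[Theorem II.1.7]{kollar}, that $M$ is smooth with tangent space $H^0(\gamma^*T_G(-\infty))$, of dimension $2kn$. For arbitrary $D$, the target of the restriction morphism is smooth, and the differential is
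\[H^0(\gamma^*T_G(-\infty))\to H^0\big(\gamma^*T_G(-\infty)/\gamma^*T_G(-D)\big).\]
This is surjective by the same vanishing. The last assertion follows from the case $D=\infty+t$.
\end{proof}

Denote by $\Conf_r\subset\A^r$ the space of ordered $r$-tuples of distinct points of $\A^1$.

\begin{proposition}\label{prop:interpolation}
The morphism
\begin{align*}
\varepsilon:M\times\Conf_{2k}&\to(\A^1\times G)^{2k}\\
(\gamma,t_1,\ldots,t_{2k})&\mapsto\big((t_i,\gamma(t_i))\big)_i
\end{align*}
is an open immersion. In particular, $M$ is isomorphic to an open subset of $G^{2k}$, so it is geometrically irreducible and rational over $K$.
\end{proposition}
\begin{proof}
We may check the first assertion over an algebraically closed field. By Lemma \ref{lem:jets} with $D=\infty+t_1+\cdots+t_{2k}$, the morphism $\varepsilon$ is smooth. Its source and target both have dimension $2k(n+1)$, so it is \'etale. It remains to prove that it is injective.

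Suppose that $\gamma,\gamma'\in M$ agree at $t_1,\ldots,t_{2k}$. They also agree at $\infty$, hence at $2k+1$ distinct points. Represent them by vectors $u,u'$ of binary forms of degree $2k$, and let $\langle\ ,\ \rangle$ be the bilinear form with $\psi(a+b)=\psi(a)+\psi(b)+\langle a,b\rangle$. At each of the $2k+1$ points there is a scalar $\lambda\neq0$ such that $u'-\lambda u$ vanishes there. As $\psi(u)=\psi(u')=0$, we have
\[-\lambda\langle u,u'\rangle=\psi(u'-\lambda u),\]
and the right hand side vanishes to order at least two at that point. Thus the form $\langle u,u'\rangle$, of degree $4k$, has at least $4k+2$ zeros counted with multiplicity, and is zero.

It follows that $u'$ defines a map
\[\OO(-2k)\to\cL^\perp\to\cL^\perp/\cL\cong\OO^{\oplus n}.\]
This map is given by forms of degree $2k$ and vanishes at $2k+1$ points, so it is zero. Therefore $u'$ takes values in $\cL$, which means $\gamma'=\gamma$. For the last assertion, fix distinct $t_i\in K$.
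\end{proof}

\begin{remark}
The inverse of $\varepsilon$ can be written down as in \cite{gm}. Put $1/b=b/\varphi(b)$ for a non-isotropic vector $b\in V$. The curve through general points $(t_i,y_i)\in\A^1\times V$ is the graph of
\[y(t)=b_1+\cfrac{t-t_1}{b_2+\cfrac{t-t_2}{\ddots+\cfrac{t-t_{2k-1}}{b_{2k}}}},\]
where the $b_i\in V$ are determined one after another by $y(t_i)=y_i$. We will not need this formula.
\end{remark}

\section{Symmetric Powers and Applications}\label{sec:sym}

\subsection{The intersection with the cubic}

For $\gamma=(P,q,R)\in M$ put
\[\Phi_\gamma(t)=\Phi(t,P(t),q(t),R(t)).\]
By \eqref{eq:leading}, the four terms of \eqref{eq:Phi} contribute polynomials of degree at most
\[(2k-1)+2k,\quad 1+2(2k-1),\quad(2k-2)+2+(2k-1),\quad2(2k-2)+3\]
respectively. Each of these numbers equals $4k-1$.

\begin{lemma}\label{lem:general}
There is a dense open subset $B\subset M$ over which $\Phi_\gamma$ has degree exactly $4k-1$, has simple roots, and has no root in common with $q$.
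\end{lemma}
\begin{proof}
By \eqref{eq:leading}, the coefficient of $t^{4k-1}$ in $\Phi_\gamma$ is a polynomial in $v$ whose linear part is $l(v)$, so it is a non-zero polynomial. The morphism $\gamma\mapsto v$ is smooth, by Lemma \ref{lem:jets} with $D=2\infty$. Hence this coefficient is non-zero on a dense open subset of $M$.

As $\ev$ is smooth, Lemma \ref{lem:boundary} gives $\dim\ev^{-1}(\Sigma)<\dim M$. So $\Phi_\gamma$ and $q$ have no common root for general $\gamma$. For such $\gamma$, the zero scheme of $\Phi_\gamma$ is the fibre of $\ev^{-1}(U)\to M$. Since $U$ and $\ev$ are smooth, so is $\ev^{-1}(U)$, and the general fibre is reduced by generic smoothness.
\end{proof}

We obtain a finite \'etale cover
\[\pi:Z=\{(\gamma,t)\in B\times\A^1:\Phi_\gamma(t)=0\}\to B\]
of degree $4k-1$, where $Z$ is exactly the inverse image of $U$ in $B\times\A^1$. The map $(\pi,\ev)$ embeds $Z$ as a closed subscheme of $B\times X$. We write $Z_\gamma\subset X$ for its fibre over $\gamma$.

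\begin{remark}
These are the curves described in the introduction. A general $\gamma$ has $\varphi(v)\neq0$, and it does not pass through $e$ at any $t\in\A^1$, because $\ev$ is smooth and $n\geq2$. So $t\mapsto[P:tq:q]$ is a rational curve of degree $2k-1$ in $\PP^{n+1}$. It meets $Q$ at the $2k-2$ roots of $q$, and the rest of its intersection with $X$ is $Z_\gamma$. For $k=1$ it is a line.
\end{remark}

For $1\leq r\leq4k-1$, let $Z^{(r)}\subset B\times\Conf_r$ be the space of ordered $r$-tuples of distinct points in a fibre of $\pi$. It is finite, \'etale and surjective over $B$.

\begin{theorem}\label{thm:main}
The morphism $\varepsilon$ identifies $Z^{(2k)}$ with a dense open subset of $X^{2k}$. Moreover, $\Sym^{2k}X$ is birational over $K$ to $\Sym^{2k-1}X\times\PP^n$.
\end{theorem}
\begin{proof}
By construction, $Z^{(2k)}$ is the inverse image of $U^{2k}$ under the restriction of $\varepsilon$ to $B\times\Conf_{2k}$. Proposition \ref{prop:interpolation} shows that $Z^{(2k)}\to U^{2k}\subset X^{2k}$ is an open immersion. Its image is non-empty, hence dense. It is also $S_{2k}$-equivariant, so
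\begin{equation}\label{eq:even}
Z^{(2k)}/S_{2k}\text{ is a dense open subset of }\Sym^{2k}X.
\end{equation}

Forgetting the last point gives a surjection $Z^{(2k)}\to Z^{(2k-1)}$. Thus $Z^{(2k-1)}$ is geometrically irreducible, and its open subset $Z'$ where $t_1\cdots t_{2k-1}\neq0$ is dense, since $t$ is not constant on $U$. Setting $t_{2k}=0$ in Proposition \ref{prop:interpolation}, we see that
\[(\gamma,t_1,\ldots,t_{2k-1})\mapsto\Big(\big((t_i,\gamma(t_i))\big)_i,\ \gamma(0)\Big)\in(\A^1\times G)^{2k-1}\times G\]
is an open immersion on the part of $B\times\Conf_{2k-1}$ where no $t_i$ is zero. The inverse image of $U^{2k-1}\times G$ is $Z'$. So $Z'$ is an open subset of $X^{2k-1}\times G$, equivariantly for $S_{2k-1}$ acting trivially on the factor $G$. Hence
\begin{equation}\label{eq:odd}
Z^{(2k-1)}/S_{2k-1}\text{ is birational to }\Sym^{2k-1}X\times G.
\end{equation}

Finally, $Z^{(r)}/S_r$ is the finite \'etale $B$-scheme of $r$-element subsets of the fibres of $\pi$. These fibres have $4k-1$ elements, so passing to the complement is an isomorphism
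\[Z^{(2k)}/S_{2k}\cong Z^{(2k-1)}/S_{2k-1}.\]
As $G$ is rational over $K$, the result follows from \eqref{eq:even} and \eqref{eq:odd}.
\end{proof}

In plain words, through $2k$ general points of $X$ we draw the unique curve $\gamma$, and we record its other $2k-1$ points on $X$ together with the value $\gamma(0)$.

\begin{corollary}\label{cor:threefold}
Let $X$ be a smooth complex cubic threefold.
\begin{enumerate}
\item The varieties $\Sym^mX$ for $m=5,6,7,8$ are all stably birational. Consequently the first eight symmetric powers of $X$ have at most three stable birational types.
\item If $X$ is very general, no $\Sym^mX$ with $m\geq1$ is stably rational.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, combine Theorem \ref{thm:main} with the birational equivalence $\Sym^7X\sim\Sym^5X\times\PP^6$ of \cite[Proposition 6.2]{ma}.

For the second, suppose $\Sym^mX$ is stably rational. Let $L=\CC(X)$, let $\eta\in X(L)$ be the generic point and let $o_1,\ldots,o_m\in X(\CC)$ be distinct. Apply Lemma \ref{lem:constant} to the universal reduced cycle of degree $m$, at the two $L$-points $\eta+o_2+\cdots+o_m$ and $o_1+\cdots+o_m$. We get $[\eta]=[o_1]$ in $\CH_0(X_L)$, which says that $X$ has a decomposition of the diagonal. By \cite{egfs}, a very general cubic threefold has none.
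\end{proof}

\begin{remark}
Over a general field, some hypothesis on $X$ is needed in Theorem A, as observed for surfaces in \cite{popov}. Suppose every closed point of $X$ has degree divisible by three. Then $\Sym^3X$ has a smooth $K$-point, cut out by a general line, while $\Sym^4X$ has no $K$-point. By the Lang--Nishimura lemma they are not stably birational.
\end{remark}

\subsection{Zero-cycles}

To pass from general cycles to arbitrary ones we use a specialisation argument of Coray \cite{coray}, see also \cite{ct}.

\begin{proposition}\label{prop:cycles}
For every $k\geq1$ there is a class $c_k\in\CH_0(X)$ with the following property. For every extension $L/K$ and every effective zero-cycle $z$ of degree $2k$ on $X_L$, there is an effective zero-cycle $z'$ of degree $2k-1$ with $z+z'=c_k$ in $\CH_0(X_L)$. Consequently Theorem B holds.
\end{proposition}
\begin{proof}
The variety $B$ is smooth and rational, so Lemma \ref{lem:constant} gives a class $c_k$ equal to $[Z_\gamma]$ for every point $\gamma$ of $B$ over any extension of $K$. If $z$ lies in the open subset \eqref{eq:even}, then $z\subset Z_\gamma$ for some $\gamma\in B(L)$, and we take $z'=Z_\gamma-z$.

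In general, write $z$ as a sum of closed points, with repetitions allowed, and let $L_j$ be their residue fields. Then $z$ defines an $L$-point of the product of Weil restrictions $W=\prod_j\mathrm{Res}_{L_j/L}X_{L_j}$. This variety is smooth and geometrically irreducible, and it dominates $\Sym^{2k}X_L$. By Hensel's lemma in \'etale coordinates, the $L[[u]]$-points of $W$ lifting $z$ are Zariski dense in $W_{L((u))}$. So $z$ is the specialisation of an effective cycle $\tilde z$ over $L((u))$ which lies in the open subset \eqref{eq:even}. We then have $\tilde z+\tilde z'=c_k$ with $\tilde z'$ effective of degree $2k-1$. The specialisation homomorphism
\[\CH_0(X_{L((u))})\to\CH_0(X_L)\]
of \cite[\S20.3]{fulton} preserves degrees and effectivity, and fixes classes defined over $L$. Applying it gives $z'$.

Now let $o\in X(L)$. Applying the first assertion to $z'+o$ gives an effective cycle $z''$ of degree $2k-1$ with $z'+o+z''=c_k$. Hence $z-o=z''$ in $\CH_0(X_L)$. Taking $o\in\Lambda(K)$, we see that a closed point of even degree is rationally equivalent to a sum of closed points of smaller degree. By induction on the degree, the closed points of odd degree generate $\CH_0(X_L)$.
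\end{proof}

\section{Monodromy of the Residual Points}\label{sec:monodromy}

In this section $K=\CC$. As in \cite{gk}, we follow the method of Harris \cite{harris}: a $2$-transitive permutation group containing a transposition is the full symmetric group. Transpositions come from the following.

\begin{lemma}[{\cite[p.~698]{harris}}]\label{lem:harris}
Let $Y\to T$ be a finite morphism of degree $d$ between irreducible complex varieties, with $T$ smooth. Suppose that some fibre consists of $d-2$ reduced points and one double point, at which $Y$ is smooth. Then the monodromy group contains a transposition.
\end{lemma}

\begin{proposition}\label{prop:monodromy}
The monodromy group of $\pi:Z\to B$ is $S_{4k-1}$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main}, the space $Z^{(2k)}$ is irreducible, so the group is $2k$-transitive. This settles the case $k=1$. Assume from now on that $k\geq2$, so that Lemma \ref{lem:jets} applies to subschemes of length four. We have to find a transposition.

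As $X$ is an irreducible cubic and not a cone, there is a point $(\tau,y_0)\in U$ at which $\partial_tf\neq0$ and $d_yf\neq0$. The vectors $w\in V$ for which $(1,w)$ is tangent to $U$ at this point form an affine hyperplane missing the origin. Such a hyperplane is not contained in the cone $\{\varphi=0\}$, so we may choose $w_0$ in it with $\varphi(w_0)\neq0$. Let
\[N=\{\gamma\in M:\gamma(\tau)=y_0,\ \dot\gamma(\tau)=w_0\},\]
where derivatives are taken in the chart $V\subset G$. It is smooth by Lemma \ref{lem:jets}.

We claim that $N$ is non-empty. By Lemma \ref{lem:jets}, a general $\gamma\in M$ has $\gamma(\tau)\in V$ and $\varphi(\dot\gamma(\tau))\neq0$. The transformations $y\mapsto\lambda gy+b$, with $\lambda\in\CC^*$, $g\in\mathrm O(\varphi)$ and $b\in V$, extend to automorphisms of $G$ fixing $e$, so they act on $M$. They are transitive on pairs consisting of a point of $V$ and a non-isotropic tangent vector, which proves the claim.

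For $\gamma\in N$ the polynomial $\Phi_\gamma$ has a multiple root at $\tau$. Each of the following holds on a dense open subset of $N$.
\begin{enumerate}
\item The root $\tau$ has multiplicity exactly two. Indeed, the second derivative of $f(t,\gamma(t))$ at $\tau$ equals $d_yf(\ddot\gamma(\tau))$ plus a constant. The morphism $\gamma\mapsto\ddot\gamma(\tau)$ is smooth on $N$, by Lemma \ref{lem:jets} with $D=\infty+3\tau$.
\item The degree of $\Phi_\gamma$ is $4k-1$. This follows as in Lemma \ref{lem:general}, using $D=2\infty+2\tau$.
\item The other roots of $\Phi_\gamma$ are simple and are not roots of $q$. Taking $D=\infty+2\tau+t$ shows that $\ev$ is smooth on $N\times(\A^1\setminus\{\tau\})$, so the proof of Lemma \ref{lem:general} applies again.
\end{enumerate}

Choose $\gamma\in N$ with these three properties. Let $T\subset M$ be the open set on which $\Phi_\gamma$ has degree $4k-1$ and is prime to $q$; it contains our chosen curve. Over $T$, the variety $\ev^{-1}(U)$ is smooth and is finite flat of degree $4k-1$. It contains $Z$ as a dense open subset, so it is irreducible. Its fibre over the chosen curve has one double point and $4k-3$ reduced points, and Lemma \ref{lem:harris} provides the transposition.
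\end{proof}

\begin{thebibliography}{EGFS25}

\bibitem[BP21]{bp} A.~Buch and R.~Pandharipande, \emph{Tevelev degrees in Gromov--Witten theory}, arXiv:2112.14824.

\bibitem[CG72]{cg} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[CT20]{ct} J.-L.~Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)}, Enseign. Math. \textbf{66} (2020), 447--487.

\bibitem[Cor76]{coray} D.~F.~Coray, \emph{Algebraic points on cubic hypersurfaces}, Acta Arith. \textbf{30} (1976), 267--296.

\bibitem[EGFS25]{egfs} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[Ful98]{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GP18]{gp} S.~Galkin and P.~Popov, \emph{On pairs, triples and quadruples of points on a cubic surface}, arXiv:1810.07001.

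\bibitem[GS14]{gs} S.~Galkin and E.~Shinder, \emph{The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.

\bibitem[GK23]{gk} F.~Gounelas and A.~Kouvidakis, \emph{The Fermat cubic and monodromy of lines}, arXiv:2302.09562.

\bibitem[GM83]{gm} P.~R.~Graves-Morris, \emph{Vector valued rational interpolants I}, Numer. Math. \textbf{42} (1983), 331--348.

\bibitem[Har79]{harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[Kol96]{kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ma19]{ma} Q.~Ma, \emph{Closed points on cubic hypersurfaces}, arXiv:1908.03139.

\bibitem[Pop18]{popov} P.~Popov, \emph{Twisted cubics and quadruples of points on cubic surfaces}, arXiv:1810.04563.

\bibitem[TZ26]{tz} Y.~Tschinkel and Z.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

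\bibitem[Voi17]{voisin} C.~Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\end{thebibliography}

\end{document}
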